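\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\KL}{D_{KL}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Glauber dynamics for RFIM with arbitrary interactions]{Glauber dynamics for random field Ising models with arbitrary interactions: a spectral condition at every temperature}
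\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Ising model on $n$ spins with an arbitrary symmetric interaction matrix $J$ and independent random external fields. The only structural hypothesis is $\|J\|_{op}\le\beta$, where $\beta$ may be any constant. There is no restriction on degrees or signs, and $J$ need not be random. We prove that a random field of strength polylogarithmic in $n$ makes Glauber dynamics mix in $n^{1+o(1)}$ steps from the worst initial state, with high probability over the field. If the entries of $J$ are at most $(\log n)^{-1-\gamma}$, then a field of constant strength suffices and the mixing time is $O(n\log n)$. Both mixing bounds are essentially sharp, and both fail for deterministic fields of arbitrarily large size. Earlier large-field results required either a field that dominates the absolute row sums of $J$, or that every small principal submatrix of $J$ have small norm. Our proof shows that the set on which two replicas disagree is a spread random set, and then applies the sharp selector theorem to control $J$ on that set.
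\end{abstract}

\maketitle

\section{Introduction}

Let $J$ be a symmetric $n\times n$ matrix with zero diagonal and let $h\in\R^n$. The Ising model with interaction $J$ and external field $h$ is the measure
\begin{equation}
\mu_{J,h}(x)\propto\exp\Big\{\tfrac12\ip{x}{Jx}+\ip hx\Big\},\qquad x\in\{-1,+1\}^n .
\end{equation}
When the $h_i$ are independent random variables, we call it a random field Ising model (RFIM). One step of Glauber dynamics picks a uniform site and resamples its spin from the conditional law given the others. We write $\tmix$ for the number of steps needed to come within total variation distance $1/4$ of $\mu_{J,h}$ from every initial state.

A strong random field is expected to make sampling easy at any temperature. Helmuth, Lee, Perkins, Ravichandran and Wu \cite{HLPRW} proved this for bounded degree graphs, with an algorithm based on the self-avoiding walk tree, and asked about Markov chains. Fast mixing of Glauber dynamics was then shown on $\mathbb Z^d$ by El Alaoui, Eldan, Gheissari and Piana \cite{EEGP}, and for ferromagnets on all bounded degree graphs by Han \cite{Han}. On general graphs these results rest on percolation. Most sites must carry a field larger than the absolute row sum $\sum_j|J_{ij}|$, and the remaining sites must not percolate. The required field strength therefore grows polynomially with the degree. Han also points out that his localization scheme breaks down for couplings of mixed sign.

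Without random fields, conditions on absolute row sums have been superseded by a spectral one. Glauber dynamics mixes rapidly for all $h$ if the spectrum of $J$ lies in an interval of length less than one \cite{BB,EKZ,AJKPV,CE}, and beyond this length the problem is NP-hard in general \cite{GKK}. The improvement is substantial: a matrix of bounded norm can have absolute row sums of order $\sqrt n$.

Two recent papers go beyond the spectral threshold in a large field, and they are the closest to ours. Bandeira, El Alaoui and R\"odder \cite{BER} prove polynomial mixing in a large constant field, provided that \emph{every} principal submatrix of a certain size has small norm. Paliy and Sohn \cite{PS} prove functional inequalities under a sparse spectral condition of the same kind together with a drift condition. Both apply to the Sherrington--Kirkpatrick (SK) model, for which \cite{PS} obtains $O(n\log n)$ mixing. Such a hypothesis fails as soon as $J$ contains one small strongly interacting part. For deterministic fields, some hypothesis of this kind is necessary (Proposition \ref{prop:sharp}(ii)).

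This paper shows that for random fields it can be dropped. A bound on the operator norm $\|J\|$ is enough.

\subsection{Near-linear mixing for arbitrary interactions}

We measure the strength of the disorder by anti-concentration.

\begin{assumption}\label{ass}
The interaction satisfies $\|J\|\le\beta$, where $\beta\ge1$. The fields $h_1,\dots,h_n$ are independent, and $\Prob(a\le h_i\le a+1)\le1/\sigma$ for all $i$ and all $a\in\R$.
\end{assumption}

For example, $h$ may be any deterministic vector, chosen with full knowledge of $J$, plus independent $\mathcal N(0,\sigma^2)$ noise. The fields need not be bounded, centered or identically distributed.

\begin{theorem}\label{thm:general}
There are absolute constants $C_0$ and $n_0$ such that the following holds for $n\ge n_0$. Under Assumption \ref{ass} with $\sigma\ge(\beta\log n)^{C_0}$, with probability at least $1-2n^{-20}$ over $h$,
\[
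\tmix\le n^{1+C_0\beta/\log\log n}.
\]
\end{theorem}

\subsection{Optimal mixing at constant disorder}

If no single coupling is large, the logarithms disappear from the hypothesis.

\begin{theorem}\label{thm:small}
For all $\beta\ge1$ and $\gamma>0$ there are constants $\sigma_0$, $n_0$ and $C$ such that the following holds for $n\ge n_0$. Under Assumption \ref{ass} with $\sigma\ge\sigma_0$ and
\[
\max_{i,j}|J_{ij}|\le(\log n)^{-1-\gamma},
\]
with probability at least $1-2n^{-20}$ over $h$ we have $\tmix\le Cn\log n$.
\end{theorem}

Theorem \ref{thm:small} applies at every temperature to the SK and Hopfield models. It applies equally to deterministic matrices such as normalized conference matrices, to the ferromagnet with couplings $\beta/\Delta$ on any graph of maximum degree $\Delta\ge\beta(\log n)^{1+\gamma}$, and to any block matrix assembled from these with bounded norm.

\begin{corollary}\label{cor}
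Fix $\beta$. Under the hypotheses of either theorem, with probability $1-O(n^{-19})$ over $h$, the partition function of $\mu_{J,h}$ can be approximated within a factor $1\pm\epsilon$ in randomized time polynomial in $n$ and $1/\epsilon$, for all $\epsilon>0$.
\end{corollary}

The following examples show which features of the theorems are unavoidable.

\begin{proposition}\label{prop:sharp}
\begin{enumerate}
\item[(i)] Let $\beta\ge16$ and $\sigma\ge1$. Let $k$ be the largest odd integer at most $\log n/(2\log2\sigma)$, and assume $k\ge3$. There is a $J$ with $\|J\|\le\beta$ and entries at most $\beta/k$ such that, for i.i.d.\ $\mathcal N(0,\sigma^2)$ fields, $\tmix\ge(n/4k)e^{\beta k/4}$ with probability tending to one.
\item[(ii)] For every $H\ge1$ there are $J$ with $\|J\|\le3$ and entries $O_H(1/n)$, and a deterministic $h$ with $\min_i|h_i|\ge H$, such that $\tmix=e^{\Omega_H(n)}$.
\end{enumerate}
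\end{proposition}

For polylogarithmic $\sigma$, part (i) shows that the exponent $\beta/\log\log n$ in Theorem \ref{thm:general} has the right order. For constant $\sigma$, it shows that Theorem \ref{thm:small} fails for entries of order $1/\log n$. By part (ii), it is the randomness of the field that matters, and size alone does not suffice.

\begin{remark}
We expect that a constant $\sigma_0(\beta)$ gives polynomial mixing for every $J$, but we have not proved this. In particular, for ferromagnets of fixed degree the hypothesis of \cite{Han} is weaker than that of Theorem \ref{thm:general}. Our constants are not optimized. The proof allows the exponent $100$ in the hypothesis of Theorem \ref{thm:general}, and $\sigma_0$ in Theorem \ref{thm:small} is doubly exponential in a power of $\beta$.
\end{remark}

\subsection{Overview of the proof}

Take two independent samples from an Ising model and let $D$ be the set where they disagree. Given $D$, their difference is a zero-field Ising model with interaction $2J_D$, where $J_D$ is the principal submatrix on $D$. So one wants $J_D$ to be weak. The idea of combining replicas with norms of submatrices comes from \cite{BER}, where $D$ is small and all small submatrices are weak. Here there may be many strong small submatrices, and we must show that $D$ avoids them.

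\subsubsection{Spread sets} Call a random set $U\subseteq[n]$ \emph{$p$-spread} if $\Prob(B\subseteq U)\le p^{|B|}$ for all $B\subseteq[n]$. This property replaces domination by a percolation process. The first observation (Lemma \ref{lem:fields}) is that, averaged over $h$, the sites of a Gibbs sample with a small \emph{local} field form a spread set. This holds for every $J$, although the local fields depend on $h$ in a complicated way.

Tropp's random paving estimates \cite{Tropp}, which refine those of Bourgain and Tzafriri \cite{BT}, control $J$ on an independent random subset. Pham's sharp version \cite{Pham} of the selector theorem of Park and Pham \cite{PP} turns this into a family of obstacles that every spread set is unlikely to contain (Section \ref{sec:obst}).

\subsubsection{A bootstrap} To show that $D$ itself is spread, we need the two replicas to have similar local fields, and this in turn follows from the weakness of $J_D$. We close the circle by a continuity argument along a stochastic localization path, starting from its endpoint, where the measure is a product (Section \ref{sec:replica}).

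\subsubsection{Worst initial states} Estimates for typical samples normally give mixing only from a warm start, as in the weak spatial mixing results of \cite{EEGP,Han}. Our bootstrap bounds an exponential moment, and such a bound survives an arbitrary change of measure. It gives approximate tensorization of entropy with a negligible additive error, which proves Theorem \ref{thm:small} (Section \ref{sec:small}).

With large entries, $D$ contains rare strongly coupled clusters of size up to $\log n/\log\log n$. We treat these clusters exactly and show that all sites outside a suitable set are frozen with a margin (Section \ref{sec:general}). Splitting $J$ into a localized part and a part of small norm follows \cite{LMRW}. The use of the margin is similar in spirit to the drift condition of \cite{PS}.

\subsection{Facts, notations and conventions}

We write $|\cdot|$ for the Euclidean norm of a vector and for the size of a set, and $m(\nu)$ for the mean of a measure $\nu$. The local field at $i$ is
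\[
\ell_i(x)=h_i+(Jx)_i .
\]
Diagonal entries of an interaction matrix do not affect the measure, and we allow them when convenient. For measures $\nu,\mu$ on the cube with $\mu>0$, set
\[
\cE_i(\nu\|\mu)=\sum_x\nu(x)\log\frac{\nu(x_i\mid x_{-i})}{\mu(x_i\mid x_{-i})}\ge0,\qquad\cE(\nu\|\mu)=\sum_i\cE_i(\nu\|\mu).
\]
We say that $\mu$ \emph{tensorizes with constant $C$} if $\KL(\nu\|\mu)\le C\cE(\nu\|\mu)$ for all $\nu$. Three standard facts will be used. Product measures tensorize with constant $1$. A product of measures that tensorize with constant $C$ does so too. Multiplying a density by $e^V$ costs a factor at most $e^{\max V-\min V}$ in the constant (the Holley--Stroock argument).

We also use the variational inequality $\E_\nu f\le\KL(\nu\|\mu)+\log\E_\mu e^f$. Applied to linear functions it gives the following.

\begin{fact}\label{fact:dv}
If $\log\E_\mu e^{\ip a{x-m(\mu)}}\le b|a|^2+d$ for all $a$, then
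\[
|m(\nu)-m(\mu)|^2\le4b\,(\KL(\nu\|\mu)+d)\quad\text{for all }\nu .
\]
If $\Cov(\mu_{J,g})\preceq KI$ for all fields $g$, then each $\mu_{J,g}$ satisfies the hypothesis with $b=K/2$ and $d=0$, and $g\mapsto m(\mu_{J,g})$ is $K$-Lipschitz.
\end{fact}

\begin{fact}\label{fact:union}
A union of $r$ arbitrarily dependent $p$-spread sets is $2rp^{1/r}$-spread.
\end{fact}

Indeed, if the union contains $B\neq\varnothing$, then one of the $r$ sets contains a subset of $B$ of size at least $|B|/r$. For $p\le 1$ this has probability at most $r2^{|B|}p^{|B|/r}$.

\section{Stochastic localization and tensorization of entropy}

\subsection{From entropy to mixing}

A small additive error in the tensorization inequality does not affect the mixing time.

\begin{lemma}\label{lem:mix}
Let $\mu=\mu_{J,h}$ with $\|J\|\le\beta$, and let $C\ge1$. If $\KL(\nu\|\mu)\le C\cE(\nu\|\mu)+\frac1{100}$ for all $\nu$, then $\tmix=O(Cn\log(\beta n))$.
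\end{lemma}

\begin{proof}
Resampling site $i$ lowers $\KL(\nu\|\mu)$ by exactly $\cE_i(\nu\|\mu)$. By convexity, the Glauber kernel $P$ therefore satisfies $\KL(\nu P\|\mu)\le\KL(\nu\|\mu)-\cE(\nu\|\mu)/n$. Hence
\[
\KL(\nu P^T\|\mu)\le e^{-T/(Cn)}\KL(\nu\|\mu)+\tfrac1{100}.
\]
We obtain a start that is warm uniformly in $h$ as in \cite[Lemma 4.4]{Wang}. With probability at least $15/16$, every site is updated in the first $\lceil n\log(16n)\rceil$ steps. Condition on such a sequence of sites, and let $\nu$ be the resulting law. Let $\pi=\mu_{0,h}$. The last update of site $i$ produces the value $x_i$ with conditional probability at most $e^{2\beta\sqrt n}\pi(x_i)$, while $\mu\ge e^{-\beta n}\pi$. So $\KL(\nu\|\mu)\le3\beta n^{3/2}$. After $O(Cn\log(\beta n))$ further steps the divergence is below $1/50$, and Pinsker's inequality finishes the proof.
\end{proof}

\subsection{The localization process}

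We use stochastic localization as in \cite{EKZ,CE}, in its Bayesian form. Fix a matrix $M\succeq0$. Let $X\sim\mu=\mu_{J,h}$, and observe
\[
Z_t=tM^{1/2}X+B_t,\qquad 0\le t\le1,
\]
where $B$ is an independent Brownian motion in $\R^n$. The posterior law of $X$ at time $t$ is
\[
\mu_t=\mu_{J-tM,\;h+M^{1/2}Z_t}.
\]
Let $P_t$ be the law of $(Z_s)_{s\le t}$. If $X$ has another law $\nu$, write $\nu_t$ for the posterior and $Q_t$ for the law of the path. Put $\sD(t)=\E_Q\KL(\nu_t\|\mu_t)$, so that $\sD(0)=\KL(\nu\|\mu)$.

\begin{lemma}\label{lem:sl}
For $t\in[0,1]$ we have $\E_Q\,\cE(\nu_t\|\mu_t)\le\cE(\nu\|\mu)$ and
\[
\sD(0)-\sD(t)=\KL(Q_t\|P_t)=\frac12\int_0^t\E_Q\big|M^{1/2}(m(\nu_s)-m(\mu_s))\big|^2\,ds .
\]
\end{lemma}

\begin{proof}
The law of the path given $X$ is the same in both experiments. So the divergence between the two joint laws of $(X,Z)$ is $\sD(0)$, and the chain rule gives the first equality. Likewise, the conditional divergence of $(X_i,Z)$ given $X_{-i}$ is $\cE_i(\nu\|\mu)$. By the chain rule it is at least the conditional divergence of $X_i$ given $(X_{-i},Z)$, which is $\E_Q\cE_i(\nu_t\|\mu_t)$. In its own filtration $Z$ has drift $M^{1/2}m(\nu_s)$ under $Q$ and drift $M^{1/2}m(\mu_s)$ under $P$, so Girsanov's theorem gives the second equality.
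\end{proof}

\subsection{Small blocks with a weak coupling}

The next lemma is a block version of the spectral condition. The proof is that of \cite{BB,EKZ,CE}.

\begin{lemma}\label{lem:block}
Let $H$ and $L$ be symmetric matrices. Suppose that $H$ is block diagonal with blocks of size at most $k$, and that $\|L\|\le1/(5k)$. Then for every field $g$, the measure $\mu_{H+L,g}$ has covariance at most $2kI$ and tensorizes with constant $e^{1+k\|H\|}$.
\end{lemma}

\begin{proof}
Take $M=L+I/(4k)$, so that $0\prec M\preceq I/(2k)$. Let $F(g)$ be the logarithm of the partition function of $\mu_{H,g}$. This measure is a product over blocks, so $0\preceq\nabla^2F\preceq kI$. Put $Y=M^{1/2}Z_1$. Then $\mu_1=\mu_{H,g+Y}$, and $Y$ has density proportional to
\[
\exp\{-\tfrac12\ip y{M^{-1}y}+F(g+y)\}.
\]
This density is $k$-strongly log-concave, so it satisfies a Poincar\'e inequality with constant $1/k$. For a unit vector $a$,
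\[
\operatorname{Var}\ip aX=\E\ip a{\nabla^2F(g+Y)a}+\operatorname{Var}\ip a{\nabla F(g+Y)}\le k+k^2/k=2k .
\]
The same bound holds for the interaction $H+(1-t)L$ of $\mu_t$. By Fact \ref{fact:dv} and Lemma \ref{lem:sl},
\[
-\sD'\le\tfrac12\cdot\tfrac1{2k}\cdot4k\,\sD=\sD,
\]
and so $\sD(0)\le e\,\sD(1)$. On each block, $\frac12\ip x{Hx}$ oscillates by at most $k\|H\|$. Hence $\mu_1$ tensorizes with constant $e^{k\|H\|}$, and Lemma \ref{lem:sl} gives $\sD(1)\le e^{k\|H\|}\cE(\nu\|\mu_{H+L,g})$.
\end{proof}

\section{Obstacles to a covariance bound}\label{sec:obst}

This section concerns only the matrix $J$. We find a sparse family of sets that accounts for all of its strongly interacting principal submatrices.

\begin{definition}
Let $K\ge1$ and $q\in(0,1)$. Let $\cC$ be a family of nonempty subsets of $[n]$, and call $A\subseteq[n]$ \emph{free} if it contains no member of $\cC$. We say that $\cC$ is a \emph{$(K,q)$-obstacle family} for $J$ if
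\[
\sum_{G\in\cC}q^{|G|}\le n^{-30}
\]
and $\Cov(\mu_{\tau J_A,g})\preceq KI$ for every free $A$, every $\tau\in[0,2]$ and every $g\in\R^A$.
\end{definition}

We need two known results. For a finite set $V$, let $V_r$ contain each element independently with probability $r$. A family $\mathcal H\subseteq2^V$ is \emph{$q$-small} if there is a family $\mathcal G$ with $\sum_{G\in\mathcal G}q^{|G|}\le1/2$ such that each member of $\mathcal H$ contains a member of $\mathcal G$.

\begin{theorem}[{\cite[Theorem 1.4]{Pham}}]\label{thm:pham}
There is an absolute constant $C_1$ with the following property. Suppose that $\mathcal H\subseteq2^V$ is not $q$-small, and that each $A\in\mathcal H$ carries a probability vector $\lambda_A$ supported on $A$. Then for every integer $s\ge1$, with probability at least $1-2^{-s-1}$, some $A\in\mathcal H$ has $\lambda_A(V_{C_1sq})\ge1-2^{-s}$.
\end{theorem}

\begin{theorem}[{\cite[inequality (4.3) and Theorem 5]{Tropp}}]\label{thm:tropp}
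Let $L$ be a matrix indexed by a set $V$ of size $N\ge8$, with $\|L\|\le1$ and entries at most $\theta<1/\log N$ in absolute value.
\begin{enumerate}
\item[(a)] For all $r\in(0,1)$, $\;\E\|L_{V_r}\|\le550\,\theta\log N+250\sqrt{r\log N}$.
\item[(b)] For all $\gamma>0$ and $\epsilon\in(0,1)$ there are $r>0$ and $N_0$, depending only on $\gamma$ and $\epsilon$, such that $\E\|L_{V_r}\|\le\epsilon$ whenever $N\ge N_0$ and $\theta\le(\log N)^{-1-\gamma}$.
\end{enumerate}
\end{theorem}

In \cite{Tropp} the norm is normalized to equal $1$, but the proof uses this only as an upper bound.

\begin{lemma}\label{lem:cover}
Let $L$ be a symmetric $n\times n$ matrix with $\|L\|\le b$, and let $0<\epsilon\le b$. Let $\widehat L$ be the direct sum of $n^{30}$ copies of $L$, indexed by a set $V$. Suppose that $\E\|\widehat L_{V_r}\|\le\epsilon/4$. Put $s=\lceil2\log_2(4b/\epsilon)\rceil$, and let $q\le r/(C_1s)$. Then there is a family $\cC$ of nonempty subsets of $[n]$ with $\sum_{G\in\cC}q^{|G|}\le n^{-30}/2$ such that every $A$ with $\|L_A\|>\epsilon$ contains a member of $\cC$.
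\end{lemma}

\begin{proof}
Let $\mathcal H=\{A\subseteq V:\|\widehat L_A\|>\epsilon\}$. For $A\in\mathcal H$, choose a unit vector $u$ supported on $A$ with $|\ip u{\widehat Lu}|>\epsilon$, and set $\lambda_A(i)=u_i^2$. Suppose that a set $U$ has $\lambda_A(U)\ge1-2^{-s}$. Then $v=u\mathbf 1_U$ satisfies $|u-v|\le2^{-s/2}$, and so
\[
\|\widehat L_U\|\ge|\ip v{\widehat Lv}|>\epsilon-2b\,2^{-s/2}\ge\epsilon/2 .
\]
By Markov's inequality, $\|\widehat L_{V_r}\|>\epsilon/2$ has probability at most $1/2$. Theorem \ref{thm:pham} therefore shows that $\mathcal H$ is $q$-small. Let $\mathcal G$ be a family witnessing this. It does not contain the empty set.

The members of $\mathcal G$ that lie inside one copy of $[n]$ cover all members of $\mathcal H$ inside that copy. For some copy, their total weight is at most $n^{-30}/2$.
\end{proof}

\begin{proposition}\label{prop:obst-small}
For all $\beta\ge1$ and $\gamma>0$ there is a $q>0$ such that, for all large $n$, every $J$ with $\|J\|\le\beta$ and entries at most $(\log n)^{-1-\gamma}$ has a $(2,q)$-obstacle family.
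\end{proposition}

\begin{proof}
Put $N=n^{31}$. For large $n$ the entries of $\widehat J/\beta$ are at most $(\log N)^{-1-\gamma/2}$. By Theorem \ref{thm:tropp}(b), there is an $r=r(\beta,\gamma)$ with $\E\|\widehat J_{V_r}\|\le1/40$. Apply Lemma \ref{lem:cover} with $\epsilon=1/10$. Free sets have $\|\tau J_A\|\le1/5$, so Lemma \ref{lem:block} applies with $H=0$ and $k=1$.
\end{proof}

\begin{proposition}\label{prop:obst-general}
Let $\|J\|\le\beta$ with $\beta\ge1$, and let $n$ exceed an absolute constant. Put
\[
\Lambda=\beta\log n,\qquad k=\lceil32\log n/\log\Lambda\rceil .
\]
Then $J$ has a $(2k,\Lambda^{-18})$-obstacle family. Moreover, for every free $A$ and every $g$, the measure $\mu_{J_A,g}$ tensorizes with constant $e^{1+2\beta k}$.
\end{proposition}

\begin{proof}
For large $n$ we have $k\le(\log n)/10$. Write $J=H+L$, where $H$ consists of the entries larger than $\Lambda^{-3}$ in absolute value. The rows of $J$ have Euclidean norm at most $\beta\le\Lambda$. So each row of $H$ has at most $\Lambda^8$ nonzero entries and absolute sum at most $\Lambda^5$. In particular $\|L\|\le b:=\Lambda^6$.

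Apply Theorem \ref{thm:tropp}(a) to $\widehat L/b$ with $r=\Lambda^{-17}$. It gives
\[
\E\|\widehat L_{V_r}\|=O\big(\Lambda^{-3}\log n+\Lambda^6\sqrt{\Lambda^{-17}\log n}\big)=O(\Lambda^{-2}).
\]
Thus Lemma \ref{lem:cover} applies with $\epsilon=1/\Lambda$, $s=O(\log\Lambda)$ and $q=\Lambda^{-18}$.

To the resulting family add all sets of size $k+1$ that are connected in the graph of nonzero entries of $H$. There are at most $n(e\Lambda^8)^k$ of them, so their total weight is at most $n\Lambda^{-k}\le n^{-31}$.

If $A$ is free, then $H_A$ is block diagonal with blocks of size at most $k$. Also $\|2L_A\|\le2/\Lambda\le1/(5k)$ and $\|H_A\|\le\beta+1/\Lambda\le2\beta$. Both claims now follow from Lemma \ref{lem:block}.
\end{proof}

\section{The disagreement set of two replicas in a random field}\label{sec:replica}

Throughout this section Assumption \ref{ass} holds. Probabilities and expectations include the randomness of $h$ unless we condition on it.

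\subsection{Sites with a weak or opposing local field}

For a configuration $x$ and $W\ge\beta$, let
\[
\mathcal N_W(x)=\{i:|\ell_i(x)|\le W\},\qquad\mathcal M_W(x)=\{i:x_i\ell_i(x)<-W\}.
\]
At every other site, $x_i\ell_i(x)>W$.

\begin{lemma}\label{lem:fields}
Given $h$, let $X\sim\mu_{J,h}$. Then $\mathcal N_W(X)$ is $(6W/\sigma)$-spread, and $\mathcal M_W(X)$ is $e^{-2(W-\beta)}$-spread.
\end{lemma}

\begin{proof}
Fix $B$ and condition on $h_{B^c}$. We have $\mu_{J,h}(x)\le\mu_{J,h}(x_{B^c}\mid x_B)$, and the right side does not depend on $h_B$. For fixed $x$, the event $B\subseteq\mathcal N_W(x)$ confines each $h_i$ with $i\in B$ to an interval of length $2W$. It therefore has probability at most $(3W/\sigma)^{|B|}$. Hence
\[
\Prob(B\subseteq\mathcal N_W(X)\mid h_{B^c})\le\sum_{x_B}\sum_{x_{B^c}}\mu_{J,h}(x_{B^c}\mid x_B)\,(3W/\sigma)^{|B|}=(6W/\sigma)^{|B|}.
\]
If $B\subseteq\mathcal M_W(x)$, then flipping the spins in $B$ changes the logarithm of the weight of $x$ by
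\[
-2\sum_{i\in B}x_i\ell_i(x)+2\ip{x_B}{J_Bx_B}\ge2(W-\beta)|B| .
\]
This flip is injective, which proves the second claim.
\end{proof}

\subsection{Concentration given the disagreement set}

Fix a $(K,q)$-obstacle family $\cC$. For each $D\subseteq[n]$, choose by a fixed rule a maximal collection of disjoint members of $\cC$ contained in $D$, and let $S(D)$ be their union. By maximality, $D\setminus S(D)$ is free.

\begin{lemma}\label{lem:cond}
Fix $t\in[0,1]$ and a field $g$. Let $X,X'$ be independent samples from $\mu_{(1-t)J,g}$. Put $\delta=(X-X')/2$, and let $D$ be the support of $\delta$. Then for all $a\in\R^n$,
\[
\E[e^{\ip a\delta}\mid D]\le\exp\{3K^2\beta^2|a|^2+|S(D)|\}.
\]
\end{lemma}

\begin{proof}
Put $\bar x=(X+X')/2$ and $\tau=2(1-t)$. The weight of the pair is
\[
\exp\{\tfrac\tau2\ip{\bar x}{J\bar x}+2\ip g{\bar x}+\tfrac\tau2\ip\delta{J\delta}\}.
\]
So given $D$, the vector $\delta_D$ has law $\mu_{\tau J_D,0}$.

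Write $S=S(D)$ and $A=D\setminus S$. Given $\delta_S$, the vector $\delta_A$ has law $\mu_{\tau J_A,f}$ for a field with $|f|\le2\beta|S|^{1/2}$. The set $A$ is free, and $\mu_{\tau J_A,0}$ is centered. By Fact \ref{fact:dv}, the conditional mean of $\delta_A$ has norm at most $2K\beta|S|^{1/2}$, and
\[
\log\E[e^{\ip a\delta}\mid D,\delta_S]\le(1+2K\beta)|a||S|^{1/2}+\tfrac K2|a|^2\le|S|+\big(\tfrac94K^2\beta^2+\tfrac K2\big)|a|^2.\qedhere
\]
\end{proof}

\subsection{The bootstrap}

From now on we run the localization process with $M=J+\beta I$. Then $0\preceq M\preceq2\beta I$, the measure $\mu_t$ has interaction $(1-t)J$, and $\mu_1$ is a product measure. Given $h$ and $Z$, let $X_t,X_t'$ be independent samples from $\mu_t$. Let $\delta_t=(X_t-X_t')/2$, let $D_t$ be its support, and let $S_t=S(D_t)$. Given $h$ alone, each of $X_t$ and $X_t'$ has law $\mu_{J,h}$.

\begin{proposition}\label{prop:boot}
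Suppose that $J$ has a $(K,q)$-obstacle family and $n\ge2$. Let $\lambda\ge1$, and put
\[
p=(qe^{-\lambda}/10)^5,\qquad W=\beta+4K\beta^2\log(4/p).
\]
If $\sigma\ge6W/p$, then for every $t\in[0,1]$,
\begin{align}
\E\,e^{\lambda|S_t|}&\le1+2n^{-30},\label{eq:moment}\\
\E\,e^{\ip a{\delta_t}}&\le2\exp\{3K^2\beta^2|a|^2\}\quad\text{for all }a\in\R^n.\label{eq:subg}
\end{align}
\end{proposition}

\begin{proof}
We first show that \eqref{eq:subg} at a time $t$ implies \eqref{eq:moment} at the same time. We drop the subscript $t$.

Let $U=\{i:|(J\delta)_i|>W\}$. If $B\subseteq U$, then $\ip{Js}\delta>W|B|$ for one of the $2^{|B|}$ sign vectors $s$ supported on $B$. Since $|Js|^2\le\beta^2|B|$, the bound \eqref{eq:subg} and Markov's inequality give, for $B\ne\varnothing$,
\[
\Prob(B\subseteq U)\le2^{|B|}\cdot2\exp\Big\{-\frac{W^2|B|}{12K^2\beta^4}\Big\}\le p^{|B|}.
\]
For $i\in D$ we have $X_i\ell_i(X)+X_i'\ell_i(X')=2\delta_i(J\delta)_i$. If both terms on the left exceed $W$, then $i\in U$. Therefore
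\[
D\subseteq U\cup\mathcal N_W(X)\cup\mathcal M_W(X)\cup\mathcal N_W(X')\cup\mathcal M_W(X').
\]
By Lemma \ref{lem:fields}, all five sets are $p$-spread. By Fact \ref{fact:union}, $D$ is $qe^{-\lambda}$-spread. Summing over the possible collections of disjoint obstacles whose union is $S$, we get
\[
\E\,e^{\lambda|S|}\le\prod_{G\in\cC}\big(1+q^{|G|}\big)\le\exp(n^{-30})\le1+2n^{-30},
\]
which is \eqref{eq:moment}.

Now let $\varphi(t)=\E e^{\lambda|S_t|}$. This function is continuous by dominated convergence, because $\mu_t$ is almost surely continuous in $t$. If $\varphi(t)\le2$, then Lemma \ref{lem:cond} gives \eqref{eq:subg} at time $t$, and hence $\varphi(t)\le1+2n^{-30}$. So $\varphi$ takes no value in the interval $(1+2n^{-30},2]$.

At $t=1$, the nonzero coordinates of $\delta_1$ are independent uniform signs given $D_1$. Thus \eqref{eq:subg} holds at $t=1$, and $\varphi(1)\le1+2n^{-30}$. By continuity, \eqref{eq:moment} holds on all of $[0,1]$. Lemma \ref{lem:cond} then gives \eqref{eq:subg} on all of $[0,1]$.
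\end{proof}

\section{Optimal mixing for interactions with small entries}\label{sec:small}

\begin{proof}[Proof of Theorem \ref{thm:small}]
Take the $(2,q)$-obstacle family of Proposition \ref{prop:obst-small}. Put $c=192\beta^3$ and $\lambda=2e^c$. Let $\sigma_0=6W/p$, with $W$ and $p$ as in Proposition \ref{prop:boot}. This constant depends only on $\beta$ and $\gamma$. Define
\[
d_t=\log\E[e^{|S_t|}\mid h,(Z_s)_{s\le t}],\qquad\zeta_t=\log\E[e^{\lambda|S_t|}\mid h]\ge0 .
\]
By \eqref{eq:moment}, $\E\zeta_t\le2n^{-30}$. So with probability at least $1-2n^{-20}$ over $h$,
\begin{equation}\label{eq:zeta}
\int_0^1\zeta_t\,dt\le n^{-10}.
\end{equation}
Fix such an $h$, write $\mu=\mu_{J,h}$, and let $\nu$ be any probability measure on the cube.

By Jensen's inequality and Lemma \ref{lem:cond} with $K=2$, for every observed path,
\[
\log\E_{\mu_t}e^{\ip a{x-m(\mu_t)}}\le\log\E_{\mu_t\otimes\mu_t}e^{2\ip a\delta}\le48\beta^2|a|^2+d_t .
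\]
Since $\|M\|\le2\beta$, Fact \ref{fact:dv} and Lemma \ref{lem:sl} give
\[
-\sD'(t)\le c\,\big(\sD(t)+\E_Q\,d_t\big).
\]
The last expectation is taken under $Q$, which may be very far from $P$. Here we use the exponential moment. Jensen's inequality gives $\E_Pe^{\lambda d_t}\le e^{\zeta_t}$. By the variational inequality and Lemma \ref{lem:sl},
\[
\lambda\,\E_Q\,d_t\le\KL(Q_t\|P_t)+\zeta_t\le\sD(0)+\zeta_t .
\]
Thus $(e^{ct}\sD(t))'\ge-ce^{ct}(\sD(0)+\zeta_t)/\lambda$. Integrating and using \eqref{eq:zeta},
\[
e^c\,\sD(1)\ge\sD(0)-\frac{e^c-1}\lambda\,\sD(0)-\frac{ce^c}\lambda\,n^{-10}\ge\frac12\sD(0)-\frac c2n^{-10}.
\]
Since $\mu_1$ is a product measure, Lemma \ref{lem:sl} gives $\sD(1)\le\cE(\nu\|\mu)$. We conclude that
\[
\KL(\nu\|\mu)\le2e^c\,\cE(\nu\|\mu)+cn^{-10}\qquad\text{for all }\nu,
\]
and Lemma \ref{lem:mix} applies for large $n$.
\end{proof}

\section{Near-linear mixing for arbitrary interactions}\label{sec:general}

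Take $\Lambda$, $k$ and the obstacle family from Proposition \ref{prop:obst-general}. Put
\[
K=2k\le\log n,\qquad q=\Lambda^{-18},\qquad w=\Lambda^3,\qquad C_*=e^{1+2\beta k}.
\]
Note that $K\beta^2\le\Lambda^2$. We assume that $\sigma\ge\Lambda^{100}$ and that $n$ exceeds an absolute constant. Write $\mu=\mu_{J,h}$.

\subsection{A frozen set with a margin}

\begin{lemma}\label{lem:frozen}
With probability at least $1-2n^{-20}$ over $h$, there are a free set $A$ and a vector $z\in\{-1,+1\}^{A^c}$ such that
\begin{enumerate}
\item[(a)] $\mu(x_{A^c}=z)\ge1-n^{-10}$;
\item[(b)] the mean $\bar m\in\R^n$ of $\mu(\,\cdot\mid x_{A^c}=z)$ satisfies $z_i\ell_i(\bar m)\ge w$ for all $i\notin A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Proposition \ref{prop:boot} applies with $\lambda=1$, since then $p\ge\Lambda^{-91}$ and $W\le\Lambda^3$. We use it at $t=0$, where $X$ and $X'$ are independent samples from $\mu$ given $h$.

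The rows of $J$ have norm at most $\beta$. So \eqref{eq:subg} gives
\[
\Prob(|(J\delta)_i|>w)\le4\exp\{-w^2/(12K^2\beta^4)\}\le4e^{-\Lambda^2/12}.
\]
Lemma \ref{lem:fields} gives $\Prob(i\in\mathcal M_w(X'))\le e^{-2(w-\beta)}$. Hence, with probability at least $1-n^{-30}$,
\begin{equation}\label{eq:close}
\max_i|\ell_i(X')-\ell_i(X)|\le2w\qquad\text{and}\qquad\min_iX_i'\ell_i(X')\ge-w .
\end{equation}
Let $A(x)=\mathcal N_{4w}(x)\cup\mathcal M_{4w}(x)$. By Lemma \ref{lem:fields} and Fact \ref{fact:union}, $A(X)$ is $q$-spread. It is therefore free with probability at least $1-n^{-30}$.

Now apply Markov's inequality to the conditional probability, given $(h,X)$, that \eqref{eq:close} fails. We find that, with probability at least $1-2n^{-20}$ over $h$, there is a configuration $x^0$ with two properties. The set $A=A(x^0)$ is free, and \eqref{eq:close} holds with $X=x^0$ for a set $\mathcal T$ of configurations $X'$ with $\mu(\mathcal T)\ge1-n^{-10}$. Let $z=x^0_{A^c}$.

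If $x\in\mathcal T$ and $i\notin A$, then $z_i\ell_i(x)>4w-2w=2w$. Together with $x_i\ell_i(x)\ge-w$, this forces $x_i=z_i$, which proves (a). It also shows that $\mu(\mathcal T\mid x_{A^c}=z)\ge1-n^{-10}$. Every $x$ satisfies $|\ell_i(x)-\ell_i(x^0)|\le2\beta\sqrt n$. Averaging, we get
\[
|\ell_i(\bar m)-\ell_i(x^0)|\le2w+2\beta\sqrt n\,n^{-10}\le3w,
\]
which proves (b).
\end{proof}

\subsection{Tensorization of entropy from the margin}

The rest of the argument is deterministic.

\begin{proposition}\label{prop:margin}
If $A$ and $z$ are as in Lemma \ref{lem:frozen}, then for all $\nu$,
\[
\KL(\nu\|\mu)\le7C_*\,\cE(\nu\|\mu)+5n^{-10}.
\]
\end{proposition}

\begin{proof}
Write $u=x_{A^c}$, and let $\nu^u$ and $\mu^u$ be the conditional laws given $u$. Let $R=R(u)=\{i\notin A:u_i\ne z_i\}$. Define
\[
\gamma_i=z_i\ell_i(\bar m)\ge w,\qquad\Gamma=\E_\nu\sum_{i\in R}\gamma_i,\qquad\kappa(u)=\KL(\nu^u\|\mu^u),\qquad\kappa=\E_\nu\kappa(u).
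\]
We abbreviate $\cE_i=\cE_i(\nu\|\mu)$.

\emph{Step 1: the free sites.} On $A$, the measure $\mu^u$ is an Ising model with interaction $J_A$. By Proposition \ref{prop:obst-general},
\begin{equation}\label{eq:kappa}
\kappa\le C_*\sum_{i\in A}\cE_i .
\end{equation}

\emph{Step 2: the marginal on the frozen sites.} Let $\pi$ be the law of $u$ under $\mu$. Then $\pi\propto e^F$, where
\[
F(u)=\log\sum_{x_A}\exp\{\tfrac12\ip x{Jx}+\ip hx\},\qquad x=(x_A,u),
\]
is defined for all $u\in\R^{A^c}$. The function $F$ is $\frac12\ip u{J_{A^c}u}$ plus a convex function, and $\partial_iF(z)=\ell_i(\bar m)$. Hence
\[
F(z)-F(u)\le2\sum_{i\in R}\gamma_i+2\beta|R|\le3\sum_{i\in R}\gamma_i .
\]
Also $-\log\pi(z)\le2n^{-10}$. The divergence between the marginals on $A^c$ is at most $\E_\nu[-\log\pi(u)]$. So the chain rule gives
\begin{equation}\label{eq:upper}
\KL(\nu\|\mu)\le3\Gamma+2n^{-10}+\kappa .
\end{equation}

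\emph{Step 3: local entropy at the frozen sites.} For $i\notin A$,
\[
-\log\mu(x_i\mid x_{-i})=\log(1+e^{-2x_i\ell_i(x)})\ge2z_i\ell_i(x)\mathbf 1_{\{i\in R\}}.
\]
The conditional entropy of $x_i$ given $x_{-i}$ under $\nu$ is at most the binary entropy of $q_i=\nu(i\in R)$. This is at most $aq_i+e^{-a}$ for every $a>0$. Taking $a=11\log n$ and summing, we get
\begin{equation}\label{eq:lower}
\sum_{i\notin A}\cE_i\ge2\,\E_\nu\sum_{i\in R}z_i\ell_i(x)-11\log n\cdot\E_\nu|R|-n^{-10}.
\end{equation}
Since $A$ is free, Fact \ref{fact:dv} gives
\[
|m(\nu^u)-m(\mu^u)|\le\sqrt{2K\kappa(u)},\qquad|m(\mu^u)-\bar m|\le(1+K\beta)|u-z|\le4K\beta|R|^{1/2}.
\]
Therefore
\begin{align*}
\E_\nu\Big[\sum_{i\in R}z_i\ell_i(x)\Bigm|u\Big]&\ge\sum_{i\in R}\gamma_i-\beta|R|^{1/2}\,|m(\nu^u)-\bar m|\\
&\ge\sum_{i\in R}\gamma_i-5K\beta^2|R|-\kappa(u).
\end{align*}
Insert this in \eqref{eq:lower}. Since $10K\beta^2+11\log n\le w$ and $w\,\E_\nu|R|\le\Gamma$, we obtain
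\[
\Gamma\le\sum_{i\notin A}\cE_i+2\kappa+n^{-10}.
\]
Together with \eqref{eq:upper} and \eqref{eq:kappa}, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
By Lemma \ref{lem:frozen}, Proposition \ref{prop:margin} and Lemma \ref{lem:mix}, with probability at least $1-2n^{-20}$,
\[
\tmix=O\big(e^{2\beta k}\,n\log(\beta n)\big).
\]
Since $k\le1+32\log n/\log\log n$, this is at most $n^{1+C_0\beta/\log\log n}$ for a suitable absolute constant $C_0\ge100$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $T=\lceil\beta n\rceil$ and $J_j=(j/T)J$ for $0\le j\le T$. Each $J_j$ satisfies the same hypotheses as $J$. So with probability $1-O(n^{-19})$, Glauber dynamics mixes in polynomial time for all the measures $\mu_{J_j,h}$.

The partition function for $j=0$ is $\prod_i2\cosh h_i$. The ratio of the partition functions for $j+1$ and $j$ is the mean of $\exp\{\ip x{Jx}/(2T)\}$ under $\mu_{J_j,h}$. This function takes values in $[e^{-1/2},e^{1/2}]$, so polynomially many samples estimate each ratio within a factor $1\pm\epsilon/(4T)$.
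\end{proof}

\section{Slowly mixing examples}

We use the conductance bound \cite[Chapter 7]{LPW}: if $\mu(\mathcal S)\le1/2$ and the stationary chain leaves $\mathcal S$ in one step with conditional probability $\Phi$, then $\tmix\ge1/(4\Phi)$.

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
(i) Take $\lfloor n/k\rfloor$ disjoint blocks of size $k$. Put the coupling $\beta/k$ between distinct sites of the same block, and no other couplings. A given block has all $|h_i|\le1$ with probability at least $(2\sigma)^{-k}\ge n^{-1/2}$. So with probability tending to one, some block has this property.

In that block, compare the total weight of the configurations of magnetization $\pm1$ with the weight of either constant configuration. The ratio is at most
\[
2^k\exp\{2k-\beta(k^2-1)/(2k)\}\le e^{-\beta k/4}.
\]
Let $\mathcal S$ be the event that the block magnetization has its less likely sign. Then $\Phi\le(k/n)e^{-\beta k/4}$.

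(ii) Split the sites into a set $I$ of size $m=\lfloor n/(1+H^2)\rfloor$ and its complement, of size $N=n-m$. Put the coupling $2/m$ between distinct sites of $I$, and the coupling $(mN)^{-1/2}$ between each site of $I$ and each site of $I^c$. Then $\|J\|\le3$. Let $h_i=-\sqrt{N/m}$ on $I$ and $h_i=n$ on $I^c$. For large $n$, all $|h_i|\ge H$.

The spins in $I^c$ all equal $+1$, except with probability at most $ne^{-2(n-1)}$. On that event they cancel the field on $I$ exactly. The spins in $I$ then form a zero-field Curie--Weiss model at inverse temperature $2$. Its two signs of magnetization each have probability $1/2-o(1)$, and magnetization within $2$ of zero has probability $e^{-\Omega(m)}$. The conductance is therefore $e^{-\Omega_H(n)}$.
\end{proof}

\end{document}
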